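# A short proof of the Bloom–Levenberg formula for weighted transfinite diameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bloom and Levenberg proved that the two weighted transfinite diameters of a compact set in $\mathbb C^N$ satisfy $\delta^w=d^w\exp(-\frac1N\int Q\,d\mu)$, where $w=e^{-Q}$ and $\mu$ is the weighted equilibrium measure. We give a direct proof for all admissible weights, with no regularity assumptions. It uses Lagrange interpolation, the submean inequality and the continuity of the Monge–Ampère operator along monotone sequences. It contains a short proof of the equidistribution of Fekete points.

## 1. The theorem and its earlier proofs

Let $E\subset\mathbb C^N$ be compact and let $w=e^{-Q}$ be an *admissible weight*: $w:E\to[0,\infty)$ is upper semicontinuous and $\{w>0\}$ is not pluripolar. Thus $Q$ is lower semicontinuous and may take the value $+\infty$.

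Let $L$ be the class of plurisubharmonic (psh) functions $u$ on $\mathbb C^N$ with $u\le\log^+|z|+O(1)$. Put $dd^c=\frac i\pi\partial\bar\partial$ and $\operatorname{MA}(u)=(dd^cu)^N$, and define
$$V=\bigl(\sup\{u\in L:\ u\le Q\text{ on }E\}\bigr)^*,\qquad \mu=\operatorname{MA}(V),$$
where $*$ denotes upper semicontinuous regularization.

List the monomials $e_k=z^{\alpha(k)}$ in graded lexicographic order. There are $m_n=\binom{N+n}{N}$ of degree at most $n$, and $h_n=m_n-m_{n-1}$ of degree exactly $n$. Put $l_n=\sum_{j=1}^n jh_j$, and note that
$$nh_n=Nm_{n-1}.\tag{1}$$
Write $\operatorname{VDM}(x_1,\dots,x_k)=\det[e_i(x_j)]_{i,j\le k}$. For $k,n\ge1$ let
$$A(k,n)=\max_{x\in E^k}|\operatorname{VDM}(x)|\prod_{j=1}^k w(x_j)^n .$$
The maximum is attained by upper semicontinuity. It is positive because no nonzero polynomial vanishes on $\{w>0\}$.

Let $P(\alpha)$ be the set of polynomials of the form $z^\alpha+(\text{a combination of earlier monomials})$, and let
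$$Y(\alpha)=\inf_{p\in P(\alpha)}\|w^{|\alpha|}p\|_E .$$
Let $\Sigma=\{\theta\in(0,1]^N:\sum\theta_i=1\}$, with normalized Lebesgue measure $d\theta$. Following [Z, BL1], define
$$\tau(\theta)=\lim_{|\alpha|\to\infty,\ \alpha/|\alpha|\to\theta}Y(\alpha)^{1/|\alpha|},\qquad d^w(E)=\exp\int_\Sigma\log\tau\,d\theta .$$
Equivalently,
$$\log d^w(E)=\lim_{n\to\infty}\frac1{nh_n}\sum_{|\alpha|=n}\log Y(\alpha).\tag{2}$$
The existence of $\tau$ and formula (2) are elementary consequences of subadditivity. We prove them in the appendix.

**Theorem** (Bloom–Levenberg [BL2, Proposition 2.1 and Theorem 2.7]). *The limit $\delta^w(E)=\lim_n A(m_n,n)^{1/l_n}$ exists, and*
$$\delta^w(E)=d^w(E)\,\exp\Bigl(-\frac1N\int_E Q\,d\mu\Bigr).$$

### Earlier proofs

I know of three routes to this theorem.

1. Bloom and Levenberg lift $(E,w)$ to a circled set in $\mathbb C^{N+1}$ and apply Rumely's formula [R], which was obtained from arithmetic intersection theory. They also need regularity theorems for Robin functions and an approximation of $(E,w)$ by regular data.
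2. Berman and Boucksom [BB] prove Rumely's formula analytically. They use Bergman kernel asymptotics to identify the transfinite diameter with a Monge–Ampère energy, and then prove a recursion formula for that energy. Levenberg's notes [Le] present this route in $\mathbb C^N$.
3. Witt Nyström [W] reproves the formula through Chebyshev transforms on Okounkov bodies. He uses the Ohsawa–Takegoshi theorem and the results of [BB].

### What is new

The statement is not new, but the proof is, to my knowledge. It uses no Rumely formula, Robin function, energy functional or $\bar\partial$-estimate, and no approximation of $E$ or $w$. No result of [BL2], [BB] or [BBW] is assumed. There are two steps.

First, a dimension count shows that every limit of Fekete measures satisfies a comparison principle (Lemma 2). Testing it against $V$ plus a small quadratic shows that the limit is $\mu$. This equidistribution theorem is due to Berman, Boucksom and Witt Nyström [BBW], who deduce it from the two main theorems of [BB]. Lev and Ortega-Cerdà [LO] gave another proof for smooth positively curved metrics on a whole compact manifold, using off-diagonal Bergman kernel estimates. Lemma 2, and its application to arbitrary $(E,w)$, is the main new point.

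Second, we pass from $A(m_{n-1},n-1)$ to $A(m_n,n)$ in two moves. Raising the power of $w$ produces $\int Q\,d\mu$, and adding the monomials of degree $n$ produces $d^w(E)$.

Several ideas are borrowed. Lemma 1 is the standard local bound of Berndtsson [Bn] and Berman [Be]. Counting nodes by the dimension of a space of concentrated functions goes back to Landau [La], and is used in [LO]. Inequality (7) and the appendix follow Zaharjuta [Z]. Raising the degree one step at a time is in the spirit of Abbes and Bouche [AB].

## 2. Background

We use three textbook facts; see [BT], [K], [GZ, Chapter 3] and [ST, Appendix B].

**(F1)** The function $V$ is psh, $V-\log^+|z|$ is bounded, and $\mu$ has total mass $1$.

**(F2)** (Choquet's lemma.) There is an increasing sequence $v_k\in L$ with $v_k\le Q$ on $E$ and $v_k\to V$ almost everywhere. Replacing $v_k$ by $\max(v_k,\log^+|z|-C)$ with $C$ large, we may assume that $0\le V-v_k\le C_0$ on $\mathbb C^N$ for all $k$.

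**(F3)** (Bedford–Taylor.) Let $u_j,u'_j,u,u'$ be locally bounded psh functions. Suppose that $u_j\downarrow u$ and $u'_j\downarrow u'$, or that $u_j\uparrow u$ and $u'_j\uparrow u'$ almost everywhere. Then $u'_j\operatorname{MA}(u_j)\to u'\operatorname{MA}(u)$ against compactly supported continuous functions. Constant sequences, such as $u'_j=1$, are allowed.

The definition of $V$, applied to $\frac1n\log(|p|/\|w^np\|_E)$, gives
$$|p|\le\|w^np\|_E\,e^{nV}\quad\text{on }\mathbb C^N,\qquad\text{if }\deg p\le n.\tag{3}$$

Let $\lambda$ be Lebesgue measure. For a smooth strictly psh function $\psi$ on $\mathbb C^N$ we have $\operatorname{MA}(\psi)=M_\psi\lambda$, where $M_\psi=N!\,(2/\pi)^N\det(\psi_{j\bar k})$. With $\psi$ fixed, write
$$\|p\|_n^2=\int_{\mathbb C^N}|p|^2e^{-2n\psi}\,d\lambda .$$

**Lemma 1.** *Let $K$ be compact. There are numbers $\varepsilon_n\to0$ such that every finite family of polynomials $p_i$, orthonormal for $\|\cdot\|_n$, satisfies*
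$$\sum_i|p_i|^2e^{-2n\psi}\le(1+\varepsilon_n)\frac{n^N}{N!}M_\psi\quad\text{on }K.$$

*Proof.* All estimates are uniform in $z\in K$. By Taylor's formula,
$$\psi(z+\zeta)=\operatorname{Re}g(\zeta)+H(\zeta)+O(|\zeta|^3),$$
where $g$ is a holomorphic polynomial with $g(0)=\psi(z)$, and $H(\zeta)=\sum\psi_{j\bar k}(z)\zeta_j\bar\zeta_k$.

Given a polynomial $p$, put $F(\zeta)=p(z+\zeta)e^{-ng(\zeta)}$. The function $H$ and the ball $D=\{|\zeta|\le n^{-2/5}\}$ are invariant under $\zeta\mapsto e^{it}\zeta$. The submean inequality on these circles gives
$$|F(0)|^2\int_De^{-2nH}d\lambda\le\int_D|F|^2e^{-2nH}d\lambda\le e^{O(n^{-1/5})}\|p\|_n^2 .$$
The Gaussian integral on the left equals $(1+o(1))(\pi/2n)^N/\det(\psi_{j\bar k}(z))$. Hence
$$|p(z)|^2e^{-2n\psi(z)}\le(1+\varepsilon_n)\frac{n^N}{N!}M_\psi(z)\,\|p\|_n^2 .$$
Apply this to $p=\sum_i\overline{p_i(z)}\,p_i$. ∎

## 3. Fekete points

In this section, either $m=m_n$ for all $n$, or $m=m_{n-1}$ for all $n$. In both cases $m\sim n^N/N!$. For each $n$ choose points $x_1,\dots,x_m$ attaining $A(m,n)$, and put
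$$\nu_n=\frac1m\sum_{j=1}^m\delta_{x_j}.$$

Let $\ell_j(z)$ be the Lagrange polynomial obtained by replacing $x_j$ by $z$ in $\operatorname{VDM}(x)$ and dividing by $\operatorname{VDM}(x)$. It has degree at most $n$, and $\ell_j(x_i)=\delta_{ij}$. Maximality gives $\|w^n\ell_j\|_E=w(x_j)^n$. So (3) yields
$$|\ell_j|\le e^{n(V-Q(x_j))}\quad\text{on }\mathbb C^N,\qquad\text{and in particular}\quad Q(x_j)\le V(x_j).\tag{4}$$

**Lemma 2** (comparison principle). *Let $\nu$ be a weak limit point of $(\nu_n)$. Let $\psi$ be smooth and strictly psh on $\mathbb C^N$, with $\liminf_{|z|\to\infty}\psi(z)/|z|^2>0$. Then*
$$\nu\bigl(\{x\in E:\psi(x)<Q(x)\}\bigr)\le\int_{\{\psi<V\}}\operatorname{MA}(\psi).$$

*Proof.* By (F1), the set $\{\psi<V\}$ is bounded and $e^{2(V-\psi)}$ is integrable. Fix $c>0$ and put
$$G=\{x\in E:\psi(x)+c<Q(x)\},\qquad S=\operatorname{span}\{\ell_j:x_j\in G\}.$$
Then $\dim S=m\,\nu_n(G)$. We show that the elements of $S$ are concentrated on $\{\psi<V\}$.

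Let $p\in S$ with $\|p\|_n=1$. Lemma 1 gives $|p|\le Cn^{N/2}e^{n\psi}$ on $E$, with $C$ independent of $n$ and $p$. By (4),
$$|p|\le\sum_{x_j\in G}|p(x_j)|\,|\ell_j|\le Cmn^{N/2}e^{-cn}e^{nV}\quad\text{on }\mathbb C^N.$$
Therefore
$$\int_{\{\psi\ge V\}}|p|^2e^{-2n\psi}d\lambda\le C^2m^2n^Ne^{-2cn}\int_{\mathbb C^N} e^{2(V-\psi)}d\lambda=:\kappa_n,$$
and $\kappa_n\to0$. Sum over an orthonormal basis $(p_i)$ of $S$ and use Lemma 1 again:
$$(1-\kappa_n)\,m\,\nu_n(G)\le\int_{\{\psi<V\}}\sum_i|p_i|^2e^{-2n\psi}d\lambda\le(1+\varepsilon_n)\frac{n^N}{N!}\int_{\{\psi<V\}}\operatorname{MA}(\psi).$$
Since $Q$ is lower semicontinuous, $G$ is open in $E$. Hence
$$\nu(G)\le\limsup_n\nu_n(G)\le\int_{\{\psi<V\}}\operatorname{MA}(\psi).$$
Let $c\downarrow0$. ∎

**Proposition 3.** *We have $\nu_n\to\mu$ weakly, and $\int Q\,d\nu_n\to\int_EQ\,d\mu\in\mathbb R$.*

*Proof.* The $\nu_n$ are probability measures on the compact set $E$. Let $\nu$ be a weak limit point. We claim that for every open ball $B=B(a,r)$,
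$$\nu(B)\le\mu(\overline B).\tag{5}$$

Fix a compactly supported continuous $f\ge0$ that equals $1$ near $\overline B$. Fix $t>0$ and put $q=t(|z-a|^2-r^2)$. We apply Lemma 2 to
$$\psi=v_k*\rho_\eta+q,$$
where $v_k$ is from (F2) and $\rho_\eta$ is a standard radial mollifier. Recall that $v_k*\rho_\eta\downarrow v_k$ as $\eta\downarrow0$.

*The left side.* On $E\cap B$ we have $v_k+q<Q$. So as $\eta\downarrow0$, the sets $\{x\in E:\psi<Q\}$ increase to a set containing $E\cap B$.

*The right side.* Choose $\varepsilon>0$ with $f=1$ on $\{q\le\varepsilon\}$. Choose a compactly supported continuous $\chi\ge0$ that equals $1/\varepsilon$ on $\{q\le C_0\}$. Neither choice depends on $k$ or $\eta$. Where $\psi<V$ we have $q<V-v_k\le C_0$. Considering the cases $q\le\varepsilon$ and $q>\varepsilon$, we get
$$\mathbf 1_{\{\psi<V\}}\le f+\chi\,(V-v_k).$$

Letting $\eta\downarrow0$ in Lemma 2 and using (F3), we obtain
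$$\nu(B)\le\int\bigl(f+\chi\,(V-v_k)\bigr)\operatorname{MA}(v_k+q).$$
As $k\to\infty$, (F3) shows that the right side tends to $\int f\operatorname{MA}(V+t|z-a|^2)$. As $t\downarrow0$, this tends to $\int f\,d\mu$, again by (F3). Taking the infimum over $f$ proves (5).

Now let $\varphi\ge0$ be continuous with compact support. Multiply (5) by $\varphi(a)/\lambda(B(0,r))$, integrate in $a$, and let $r\to0$. Fubini's theorem and uniform continuity give $\int\varphi\,d\nu\le\int\varphi\,d\mu$. Both measures have mass $1$, so $\nu=\mu$. Thus $\nu_n\to\mu$, and $\mu$ is carried by $E$.

Finally, $Q$ is lower semicontinuous, $V$ is upper semicontinuous, and $Q\le V$ on the support of $\nu_n$ by (4). Hence
$$\int Q\,d\mu\le\liminf_n\int Q\,d\nu_n\le\limsup_n\int Q\,d\nu_n\le\int V\,d\mu=\lim_k\int v_k\,d\mu\le\int Q\,d\mu,$$
where the equality follows from (F3). So all these terms equal the finite number $\int V\,d\mu$. ∎

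## 4. Proof of the theorem

**Raising the power of the weight.** Let $n\ge2$. Let $x$ attain $A(m_{n-1},n-1)$ and let $x'$ attain $A(m_{n-1},n)$. Using each configuration as a competitor in the other problem gives
$$-\sum_jQ(x_j)\le\log\frac{A(m_{n-1},n)}{A(m_{n-1},n-1)}\le-\sum_jQ(x'_j).$$
Proposition 3 applies to both sums. Together with (1), it gives
$$\log\frac{A(m_{n-1},n)}{A(m_{n-1},n-1)}=nh_n\Bigl(-\frac1N\int_E Q\,d\mu+o(1)\Bigr).\tag{6}$$

**Adding the monomials of degree $n$.** For $m_{n-1}<k\le m_n$ we have
$$Y(\alpha(k))\le\frac{A(k,n)}{A(k-1,n)}\le k\,Y(\alpha(k)).\tag{7}$$
For the first inequality, let $x$ attain $A(k-1,n)$. Then $p(z)=\operatorname{VDM}(x,z)/\operatorname{VDM}(x)$ lies in $P(\alpha(k))$, and $A(k,n)\ge A(k-1,n)\|w^np\|_E$.

For the second, replace $e_k$ in the last row of the determinant by any $p\in P(\alpha(k))$. This does not change the determinant. Expanding along that row gives $A(k,n)\le k\|w^np\|_E\,A(k-1,n)$.

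Multiply (7) over these $h_n$ values of $k$. By (2) and $\log m_n=o(n)$,
$$\log\frac{A(m_n,n)}{A(m_{n-1},n)}=\sum_{|\alpha|=n}\log Y(\alpha)+O(h_n\log m_n)=nh_n\bigl(\log d^w(E)+o(1)\bigr).\tag{8}$$

**Summing.** Since $nh_n=l_n-l_{n-1}$, adding (6) and (8) gives
$$\frac{\log A(m_n,n)-\log A(m_{n-1},n-1)}{l_n-l_{n-1}}\longrightarrow\log d^w(E)-\frac1N\int_EQ\,d\mu .$$
By the Stolz–Cesàro theorem, $l_n^{-1}\log A(m_n,n)$ has the same limit. ∎

## 5. Integrals of Vandermonde determinants

The integral form of the theorem, [BL2, Theorem 3.2], follows by a standard argument (see [Le]).

**Corollary.** *Let $\sigma$ be a finite positive measure on $E$. Suppose that for each $\varepsilon>0$ there is $C_\varepsilon$ with $\|w^np\|_E\le C_\varepsilon(1+\varepsilon)^n\|w^np\|_{L^2(\sigma)}$ whenever $\deg p\le n$. Put*
$$Z_n=\int_{E^{m_n}}|\operatorname{VDM}(x)|^2\prod_jw(x_j)^{2n}\,d\sigma^{\otimes m_n}(x).$$
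*Then $Z_n^{1/(2l_n)}\to\delta^w(E)$.*

*Proof.* Bound the integrand by its maximum for the first inequality below. For the second, apply the hypothesis in each variable in turn:
$$\sigma(E)^{-m_n}Z_n\le A(m_n,n)^2\le\bigl(C_\varepsilon(1+\varepsilon)^n\bigr)^{2m_n}Z_n .$$
Take $2l_n$-th roots and use $l_n=\frac N{N+1}nm_n$. Let $n\to\infty$ and then $\varepsilon\to0$. ∎

## Appendix: existence of $\tau$ and proof of (2)

Put $y=\log Y$, with $y(0)=0$. Since $P(\alpha)P(\beta)\subset P(\alpha+\beta)$, the function $y$ is subadditive.

We also have $|y(\alpha)|\le C|\alpha|$. For the upper bound take $p=z^\alpha$. For the lower bound, Cauchy's estimate shows that each $p\in P(\alpha)$ has maximum modulus at least $1$ on the unit torus, and we apply (3).

Fix $\theta\in\Sigma$ and a multi-index $\beta$ with positive entries. Write $\alpha=k\beta+\gamma$ with $k=\lfloor\min_i\alpha_i/\beta_i\rfloor$, so that $y(\alpha)\le ky(\beta)+C|\gamma|$. As $|\alpha|\to\infty$ and $\alpha/|\alpha|\to\theta$, this gives
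$$\limsup\frac{y(\alpha)}{|\alpha|}\le s\,\frac{y(\beta)}{|\beta|}+C(1-s),\qquad s=\min_i\frac{\theta_i|\beta|}{\beta_i}.$$
Let $\beta$ run through a sequence realizing the corresponding lower limit. Then $s\to1$, so $\tau(\theta)$ exists. For $N=1$ this is already (2).

For $N\ge2$, let $\alpha^n(\theta)$ be the multi-index of degree $n$ whose first $N-1$ entries are $\lfloor n\theta_i\rfloor$. By bounded convergence,
$$\int_\Sigma\frac{y(\alpha^n(\theta))}{n}\,d\theta\longrightarrow\log d^w(E).$$
In the coordinates $\theta_1,\dots,\theta_{N-1}$, the set $\{\alpha^n(\theta)=\alpha\}$ lies in a cube of side $1/n$. So its measure is at most $(N-1)!/n^{N-1}\sim1/h_n$. Equality holds when $\alpha_N\ge N-1$, which is the case for all but $O(h_n/n)$ of the multi-indices of degree $n$. The integral therefore differs from the average in (2) by $o(1)$. ∎
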